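# The record Dirichlet series: boundedness at the critical point and exact regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=\sum_{n\ge1}I_n/n^s$, where the $I_n$ are independent Bernoulli$(1/n)$ variables. Peled, Peres, Pitman and Tanaka conjectured that $S$ has a bounded density in the critical case $s=1$, and asked whether this density is discontinuous. We prove that it is bounded, jumps exactly at the rationals $\ge1$, and is nowhere differentiable on its support. For every $s>0$ we show that the distribution function has a bounded derivative of order $1/s$, with explicit jumps and finite $p$-variation for all $p>1$. This determines the exact Hölder, Lebesgue and Besov regularity of the law. We also sharpen both Fourier estimates in their main theorem.

## 1. Introduction

Let $s>0$, $0<\beta\le1$ and $s+\beta>1$. Let $I_1,I_2,\dots$ be independent Bernoulli variables with $\mathbb P(I_n=1)=n^{-\beta}$. Write $\mu$ for the law of
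$$S=\sum_{n\ge1}I_n n^{-s},$$
$F$ for its distribution function, and $\hat\mu(t)=\mathbb Ee^{-itS}$. Put $\alpha=1/s$, and let $\gamma$ be Euler's constant.

### Previous results

Peled, Peres, Pitman and Tanaka [PPPT] proved that $\mu$ has a density $f$, with the following properties.

* For $\beta=1$, the density is bounded and continuous if $s<1$, and unbounded if $s>1$. Moreover $|\hat\mu(t)|\ll_\varepsilon|t|^{-1/s+\varepsilon}$.
* For $\beta=1$ and $1\le s<2$, one has $f\in L^q$ for $1\le q<s/(s-1)$. For $s\ge2$ their method gives no integrability beyond $L^1$.
* For $\beta<1$, the density is smooth, and $|\hat\mu(t)|\le\exp(-c|t|^{(1-\beta)/(s+1)})$ for large $|t|$.

For $s=\beta=1$ they conjectured that $f$ is bounded (Conjecture 6.1) and asked whether it is discontinuous (Question 6.2).

When $\beta=1$, the $I_n$ can be realised as the record indicators of independent uniform variables $U_n$. It is shown in [PPPT] that
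$$V:=\mathbb E[U_1\mid I_1,I_2,\dots]=\prod_{n\ge2}(1-I_n/n),$$
and that $V$ has a density.

More recently, Sehrawat [Se, Chapter 10] obtained exact thresholds for Fourier integrability and for $L^2$-Sobolev and $C^k$ regularity in related families of Bernoulli series. The same monograph gives upper and lower Fourier bounds for analogous series over the primes. I do not claim thresholds of those kinds as new. I know of no earlier proof of the conjecture.

### New results

The letter $A$ always denotes a finite, possibly empty, subset of $\{2,3,\dots\}$. Put
$$x_A=1+\sum_{n\in A}n^{-s},\qquad w(A)=\prod_{n\in A}\frac1{n-1},\qquad J(x)=e^{-\alpha\gamma}\sum_{A:\,x_A=x}w(A).$$
The support of $\mu$ is the closure of the set of points $x_A$. The sum defining $J(x)$ can have infinitely many terms, and its convergence is part of the results.

**Theorem 1 (the critical case).** *Let $s=\beta=1$. Then $\mu$ has a bounded càdlàg density $f$, and $f(x)-f(x-)=J(x)$ for all $x$. This density is discontinuous at every rational $x\ge1$, continuous at all other points, and differentiable at no point of $[1,\infty)$.*

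*The variable $V$ also has a bounded density, whose discontinuities are exactly the rationals in $(0,1]$.*

For $p\ge1$, let $\operatorname{Var}_p(g)$ be the supremum of $(\sum_i|g(x_{i+1})-g(x_i)|^p)^{1/p}$ over finite increasing real sequences. The pointwise Hölder exponent $h_g(x)$ is the supremum of those $h\ge0$ for which some polynomial $P$ satisfies $g(y)-P(y)=O(|y-x|^h)$ as $y\to x$.

**Theorem 2 (structure).** *Let $\beta=1$ and $s>0$. There is a bounded càdlàg function $G$, vanishing on $(-\infty,1)$, such that*
$$F(x)=\mathcal I^\alpha G(x):=\frac1{\Gamma(\alpha)}\int_{-\infty}^x(x-y)^{\alpha-1}G(y)\,dy.$$
*For every open interval $\Omega$ meeting the support of $\mu$, the following hold.*

*(a) $G(x)-G(x-)=J(x)$ for all real $x$.*

*(b) $\operatorname{Var}_p(G)<\infty$ for every $p>1$, but $G$ has infinite variation on $\Omega$.*

*(c) $\dim_H\{x\in\Omega:h_G(x)=h\}=h$ for $0\le h\le1$, and $h_G=1$ almost everywhere on the support.*

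For $s=1$, the function $G$ is the density itself.

**Theorem 3 (exact regularity).** *Let $\beta=1$ and $s>0$.*

*(a) Write $1/s=k+\theta$, with $k\ge0$ an integer and $0<\theta\le1$. Then $F\in C^k$, and $F^{(k)}$ is uniformly Hölder of order $\theta$ and of no larger order.*

*(b) Let $s>1$ and $q=s/(s-1)$. Then $\operatorname{Leb}\{f>u\}\ll u^{-q}$ for $u>0$. Hence $f\in L^r$ for all $1\le r<q$. For no $\Omega$ as above is $f\in L^q(\Omega)$.*

*(c) Let $1\le p,q\le\infty$ and $r_p=1/s-1+1/p$. Then $\mu$ belongs to the Besov space $B^r_{p,q}(\mathbb R)$ if and only if either $r<r_p$, or $r=r_p$, $q=\infty$ and $p>1$.*

**Theorem 4 (Fourier decay).**

*(a) For $\beta=1$,*
$$|\hat\mu(t)|\le t^{-1/s}\exp\big(C_s(\log t)^{2/3}\big)\quad(t\ge2),\qquad \limsup_{t\to\infty}\frac{t^{1/s}|\hat\mu(t)|}{\log t}>0.$$

*(b) For $\beta<1$, put $b=(1-\beta)/s\in(0,1)$. As $t\to\infty$,*
$$|\hat\mu(t)|=Z(t)\exp\Big(-\Big(\frac{\Gamma(1-b)\cos(\pi b/2)}{1-\beta}+o(1)\Big)t^b\Big).$$
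*Here $Z(t)=|\cos(tm^{-s}/2)|$ if $m=2^{1/\beta}$ is an integer, and $Z=1$ otherwise.*

Thus the factor $t^\varepsilon$ in [PPPT] can be reduced but not removed, and the true exponent for $\beta<1$ is $(1-\beta)/s$.

### Method

At $s=1$ the Fourier transform is not integrable, so estimating its modulus in the inversion formula cannot prove the conjecture. Instead we replace the terms with $n>N$ by a rescaled Dickman variable, and compare the resulting laws at $N$ and $2N$ directly. This proves boundedness without any exponential sum estimate.

The link between record indicators and Dickman laws is well known for $\sum_{n\le N}nI_n$; see [BM, BT]. The use of van der Corput's method for this series comes from [PPPT]. Section 6 follows Jaffard's idea [J] of reading Hölder exponents from nearby jumps. The lower bound in Theorem 4(a) uses the resonator of [AMM].

### Notation

For a finite signed measure $\rho$ on $[0,\infty)$, let $\|\rho\|$ be its total variation, and put
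$$F_\rho(x)=\rho((-\infty,x]),\qquad \mathcal L\rho(z)=\int e^{-zx}d\rho(x),\qquad \hat\rho(t)=\mathcal L\rho(it),$$
$$Q(\rho,h)=\sup_x|\rho|([x,x+h]),\qquad \exp^*\rho=\sum_{k\ge0}\rho^{*k}/k!.$$
Note that $F_{\rho*\rho'}=\rho*F_{\rho'}$. For a positive finite measure $\omega$, Esseen's inequality [Pe, Chapter III] states that
$$Q(\omega,1/T)\ll\frac1T\int_{-T}^T|\hat\omega(t)|\,dt.\tag{1}$$
Implied constants may depend on $s$ and on other fixed parameters. We take $\beta=1$ until Section 7.3.

## 2. Construction of $G$

In this section we allow arbitrary weights
$$a_n\in[n^{-s},(n-1)^{-s}]\qquad(n\ge2).$$
We put $S=1+\sum_{n\ge2}I_na_n$ and define $\mu,F,x_A,J$ accordingly. This generality is needed only for $V$.

Let $\tau$ be the law of $\sum_{u\in\Pi}u^{-s}$, where $\Pi$ is a Poisson process on $(1,\infty)$ with intensity $du/u$. This is a generalised Dickman law:
$$\mathcal L\tau(z)=\exp\Big(-\int_1^\infty(1-e^{-zu^{-s}})\frac{du}u\Big)=\exp\Big(-\alpha\int_0^1\frac{1-e^{-zy}}y\,dy\Big).\tag{2}$$

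**Lemma 5.** *There is a finite signed measure $\sigma$ on $[0,\infty)$ such that $\mathcal L\sigma(z)=z^\alpha\mathcal L\tau(z)$ for $\operatorname{Re}z\ge0$, and $\sigma-e^{-\alpha\gamma}\delta_0$ is absolutely continuous.*

*Proof.* For $z>0$ we have the classical identities
$$\int_0^1\frac{1-e^{-zy}}y\,dy=\log z+\gamma+\int_1^\infty\frac{e^{-zy}}y\,dy,\qquad \log\Big(1+\frac1z\Big)=\int_0^\infty e^{-zy}\frac{1-e^{-y}}y\,dy.$$
The function $g_0(y)=(1-e^{-y}-\mathbf 1_{y>1})/y$ is integrable on $(0,\infty)$, and the identities give
$$z^\alpha\mathcal L\tau(z)=e^{-\alpha\gamma}\Big(1-\frac1{1+z}\Big)^\alpha e^{\alpha\mathcal Lg_0(z)}.$$
Let $\mathsf e$ be the exponential law with mean one. Since $\sum_k|\binom\alpha k|<\infty$ for $\alpha>0$, we may take
$$\sigma=e^{-\alpha\gamma}\Big(\sum_{k\ge0}(-1)^k\binom\alpha k\mathsf e^{*k}\Big)*\exp^*(\alpha g_0\,dy).$$
The identity extends to $\operatorname{Re}z\ge0$ by analyticity and continuity. ∎

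Let $\nu_N$ be the law of $S_N=1+\sum_{2\le n\le N}I_na_n$. Explicitly,
$$\nu_N=\frac1N\sum_{A\subset[2,N]}w(A)\delta_{x_A}.\tag{3}$$
Let $\tau_N$ and $\sigma_N$ be the images of $\tau$ and of $N\sigma$ under $x\mapsto N^{-s}x$. Define
$$\mu_N=\nu_N*\tau_N,\qquad \rho_N=\nu_N*\sigma_N,\qquad G_N=F_{\rho_N}.$$
Then $\mu_N\to\mu$ weakly. Since $s\alpha=1$, Lemma 5 gives
$$\mathcal L\rho_N(z)=z^\alpha\mathcal L\mu_N(z),\qquad \|\rho_N\|\le\|\sigma_N\|\ll N.\tag{4}$$

Let $2\le M\le N$ be integers, and put $\ell_n=\log\frac n{n-1}$. Let $\lambda_{M,N}$ be the image of the measure $du/u$ on $(M,N]$ under $u\mapsto u^{-s}$. Define
$$\zeta_{M,N}=\sum_{M<n\le N}\ell_n\delta_{a_n},\qquad \xi_{M,N}=\sum_{M<n\le N}\sum_{j\ge2}\frac{(-1)^{j-1}}{j(n-1)^j}(\delta_{ja_n}-\delta_{a_n}),$$
$$\kappa_{M,N}=\zeta_{M,N}-\lambda_{M,N}+\xi_{M,N}.$$
These measures are additive in the interval $(M,N]$. We will use the identity
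$$\sum_{n>M}\sum_{j\ge2}(n-1)^{-j}=\frac1{M-1}.\tag{5}$$
It gives
$$\|\xi_{M,N}\|\le\frac1{M-1},\qquad \|\kappa_{M,N}\|\le2\log(N/M)+1.\tag{6}$$

**Lemma 6.** *Write $\kappa=\kappa_{M,N}$. Then*
$$\mu_N=\mu_M*\exp^*\kappa,\qquad \rho_N=\rho_M*\exp^*\kappa.\tag{7}$$
*Moreover, for every probability measure $\nu$,*
$$\|\nu*F_\kappa\|_\infty\le\frac3MQ(\nu,M^{-s}),\qquad \|F_\kappa\|_1\le3M^{-s-1},\qquad |\hat\kappa(t)|\le3|t|M^{-s-1}.\tag{8}$$

*Proof.* By (2), $\mathcal L\tau_n(z)=\exp(-\int_n^\infty(1-e^{-zu^{-s}})\,du/u)$. So for $z>0$ and $n\ge3$,
$$\frac{\mathcal L\mu_n(z)}{\mathcal L\mu_{n-1}(z)}=\frac{n-1}n\Big(1+\frac{e^{-za_n}}{n-1}\Big)e^{\ell_n-\mathcal L\lambda_{n-1,n}(z)}=e^{\mathcal L\kappa_{n-1,n}(z)}.$$
The last step uses the power series of $\log(1+x)$. Multiplying over $n$ and using (4) proves (7).

The positive measures $\ell_n\delta_{a_n}$ and $\lambda_{n-1,n}$ have the same mass $\ell_n\le1/M$, and both live on $[n^{-s},(n-1)^{-s}]$. The distribution function of their difference is therefore bounded by $1/M$ in modulus and vanishes off $[n^{-s},(n-1)^{-s})$. These half-open intervals are disjoint. Hence
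$$|F_\kappa|\le\frac1M\mathbf 1_{[0,M^{-s}]}+\sum_{n>M}\sum_{j\ge2}\frac{\mathbf 1_{[0,jM^{-s}]}}{j(n-1)^j}.$$
The first two bounds in (8) follow from (5) and $Q(\nu,jh)\le jQ(\nu,h)$. The third follows from $\hat\kappa(t)=it\widehat{F_\kappa}(t)$. ∎

Letting $N\to\infty$ in (7), and using (4) and (8), we obtain
$$|\hat\mu(t)|\ll M|t|^{-\alpha}\exp\Big(\sup_N|\hat\kappa_{M,N}(t)|\Big),\tag{9}$$
$$|\hat\mu(t)|\asymp|\hat\mu_M(t)|\qquad(|t|\le M^{s+1}).\tag{10}$$

Put $\eta=\min\{\frac12,\frac1{s(s+1)}\}$. Taking $M=\lceil|t|^{1/(s+1)}\rceil$ in (9) for $|t|>1$ gives
$$|\hat\mu(t)|\ll(1+|t|)^{-\eta}.\tag{11}$$
By (1), $Q(\mu,h)\ll h^\eta$. Since $\mathbb E(S-S_N)\ll N^{-s}$, there is a constant $C_0$ with
$$\mathbb P(S-S_N\le C_0N^{-s})\ge\tfrac12.\tag{12}$$
By independence of $S_N$ and $S-S_N$,
$$Q(\nu_N,N^{-s})\le2Q\big(\mu,(1+C_0)N^{-s}\big)\ll N^{-s\eta}.\tag{13}$$

**Proposition 7.** *There is a bounded càdlàg function $G$, vanishing on $(-\infty,1)$, with*
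$$\|G-G_N\|_\infty\ll N^{-s\eta}\qquad(N=2,4,8,\dots).$$
*It satisfies $F=\mathcal I^\alpha G$ and $G(x)-G(x-)=J(x)$.*

*Proof.* Let $\kappa=\kappa_{N,2N}$ and $E=\sum_{k\ge0}\kappa^{*k}/(k+1)!$. By (6), $\|E\|\le4e$. By (7),
$$G_{2N}-G_N=\sigma_N*E*(\nu_N*F_\kappa).$$
Now (4), (8) and (13) give
$$\|G_{2N}-G_N\|_\infty\ll N\cdot\frac1N\,Q(\nu_N,N^{-s})\ll N^{-s\eta}.$$
So the bounded càdlàg functions $G_{2^k}$ converge uniformly, at the stated rate.

By (4), $F_{\mu_N}$ and $\mathcal I^\alpha G_N$ have the same Laplace transform. Both are right-continuous, so they are equal. Passing to the limit gives $F=\mathcal I^\alpha G$.

The only atom of $\sigma_N$ is $Ne^{-\alpha\gamma}\delta_0$. By (3), the jump of $G_N$ at $x$ is therefore
$$e^{-\alpha\gamma}\sum_{A\subset[2,N],\ x_A=x}w(A).$$
Jumps converge under uniform convergence, so the jump of $G$ at $x$ is $J(x)$. ∎

This proves the existence statement and part (a) of Theorem 2.

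## 3. The critical case

We prove Theorem 1, apart from non-differentiability, which is proved in Section 6.

Take $s=1$ and $a_n=1/n$. Proposition 7 says that $G$ is a bounded càdlàg density of $S$, with jumps $J$. **This proves the conjecture.**

Every positive rational is a finite sum of distinct unit fractions with denominators at least $2$. Indeed, subtract $1/2,1/3,\dots$ for as long as possible, and apply the Fibonacci–Sylvester greedy algorithm to the remainder. Hence $J(x)>0$ exactly when $x\ge1$ is rational.

Next take $s=1$ and $a_n=\ell_n\in[1/n,1/(n-1)]$. Then $X=-\log V=\sum_{n\ge2}I_n\ell_n$ has a bounded càdlàg density $g$, whose jumps are exactly at the points $\sum_{n\in A}\ell_n$. For Borel sets $B$,
$$\mathbb E[X;X\in B]=\sum_{n\ge2}\frac{\ell_n}{n-1}\mathbb P(I_n=0,\ X+\ell_n\in B).$$
Therefore
$$xg(x)\le\sum_{n\ge2}\frac{\ell_n}{n-1}g(x-\ell_n).$$
This holds almost everywhere, and hence everywhere by right-continuity.

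Put $m(x)=e^xg(x)$ and $C=\sum_n\ell_ne^{\ell_n}/(n-1)<\infty$. Then $xm(x)\le C\sup_{y\le x}m(y)$. In particular $m(x)\le\frac12\sup_{y\le x}m(y)$ for $x\ge2C$. As $m$ is locally bounded and vanishes on $(-\infty,0)$, it is bounded. The same inequality then shows that $m(x)\to0$ as $x\to\infty$.

The density of $V$ at $v>0$ is $m(-\log v)$. It is thus bounded and tends to $0$ at $0$. Its jump points are the products $\prod_{n\in A}(1-1/n)$. These are exactly the rationals in $(0,1]$, since $k/l=\prod_{k<n\le l}(1-1/n)$. ∎

From now on $a_n=n^{-s}$.

## 4. Finite $p$-variation

We use van der Corput's estimate in the following form [GK, Theorem 2.9]. Let $r\ge2$, and suppose that $\varphi\in C^r$ is real and satisfies $|\varphi^{(j)}|\asymp\Lambda R^{-j}$ for $1\le j\le r$ on an interval $B\subset(R,2R]$. Then
$$\sum_{n\in B}e^{2\pi i\varphi(n)}\ll R\,(\Lambda R^{-r})^{1/(2^r-2)}+R/\Lambda.\tag{14}$$
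The constant depends only on $r$ and on the constants in the hypothesis.

**Lemma 8.** *For every $L\ge1$ there is $\delta\in(0,\frac12]$ such that $|\hat\kappa_{M,N}(t)|\ll_LM^{-\delta}$ whenever $2\le M\le N$ and $|t|\le M^L$.*

*Proof.* Integration by parts gives
$$|\hat\lambda_{M,N}(t)|=\alpha\Big|\int_{N^{-s}}^{M^{-s}}e^{-ity}\frac{dy}y\Big|\ll\frac{N^s}{|t|}.\tag{15}$$
Let $M\le R<R'\le2R$ be integers, and put $\Lambda=|t|R^{-s}$. By (6), (15) and partial summation, for every $t\ne0$,
$$|\hat\kappa_{R,R'}(t)|\ll\frac1R+\frac1\Lambda+\frac1R\max_{R''\le2R}\Big|\sum_{R<n\le R''}e^{-itn^{-s}}\Big|.\tag{16}$$

Fix an integer $r\ge L+1$ and put $\delta=1/(2^r-2)$. If $|t|\le M^L$, then $\Lambda\le R^L$. When $\Lambda\le R^{1/2}$, (8) gives $|\hat\kappa_{R,R'}(t)|\le3R^{-1/2}$. When $\Lambda>R^{1/2}$, (14) and (16) give $|\hat\kappa_{R,R'}(t)|\ll R^{-\delta}$. Summing over $R=M,2M,4M,\dots$ proves the lemma. ∎

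The trivial bound on the variation of $G_N$ is $O(N)$. The next proposition shows that a small uniform perturbation removes almost all of this variation.

**Proposition 9.** *Fix $0<\varepsilon<\frac12$. For every large $N$ there is a function $H_N$ with*
$$\operatorname{Var}_1(H_N)\ll_\varepsilon N^{2\varepsilon},\qquad \|G_N-H_N\|_\infty\ll_\varepsilon N^{-2}.$$

*Proof.* Put $M=\lceil N^\varepsilon\rceil$ and $T=N^{s+6}$, and omit the subscripts $M,N$ from $\kappa,\zeta,\lambda,\xi$. Lemma 8 with $L=(s+6)/\varepsilon$ gives
$$|\hat\kappa(t)|\ll N^{-\varepsilon\delta}\qquad(|t|\le T).$$
Fix an integer $K$ with $\varepsilon\delta(K-1)\ge s+10$, and let $W=F_{\kappa^{*K}}$. We first show that
$$\|W\|_\infty\ll N^{-4}.\tag{17}$$

The positive measure
$$\omega=\zeta+\lambda+|\xi|=\kappa+2\lambda+|\xi|-\xi$$
dominates $|\kappa|$ and has mass $O(\log N)$. By (6) and (15), $|\hat\omega(t)|\ll N^{-\varepsilon\delta}$ for $N^{s+1}\le|t|\le T$. Applying (1) to $\omega^{*K}$ gives
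$$Q(\kappa^{*K},1/T)\le Q(\omega^{*K},1/T)\ll\frac{N^{s+1}}T(\log N)^K+N^{-\varepsilon\delta K}\ll N^{-4}.$$

Let $\varphi$ be a Schwartz probability density whose Fourier transform is supported in $[-1,1]$, and put $\varphi_T(x)=T\varphi(Tx)$. For all $x,y$,
$$|W(x)-W(x-y/T)|\le(1+|y|)\,Q(\kappa^{*K},1/T).$$
Hence $\|W-W*\varphi_T\|_\infty\ll N^{-4}$.

On the other hand, $W=\kappa^{*(K-1)}*F_\kappa$ is integrable, and for $|t|\le T$,
$$|\widehat W(t)|\le\|F_\kappa\|_1|\hat\kappa(t)|^{K-1}\ll N^{-s-10}.$$
Fourier inversion gives $\|W*\varphi_T\|_\infty\ll TN^{-s-10}=N^{-4}$. This proves (17).

Now let $H_N$ be the distribution function of $\rho_M*\sum_{k<K}\kappa^{*k}/k!$. By (4) and (6),
$$\operatorname{Var}_1(H_N)\ll M(\log N)^K\ll N^{2\varepsilon}.$$
By (7),
$$G_N-H_N=\rho_M*\Big(\sum_{k\ge0}\frac{\kappa^{*k}}{(k+K)!}\Big)*W.$$
By (6) and (17), its supremum norm is $\ll Me^{\|\kappa\|}N^{-4}\ll N^{-2}$. ∎

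*Proof of Theorem 2(b).* Fix $p>1$, and choose $\varepsilon\in(0,\frac12)$ with $2\varepsilon<s\eta(p-1)$. Since $s\eta<1$, Propositions 7 and 9 give $\|G-H_N\|_\infty\ll N^{-s\eta}$ for large dyadic $N$. The inequality $\operatorname{Var}_p(g)^p\le(2\|g\|_\infty)^{p-1}\operatorname{Var}_1(g)$ then yields
$$\operatorname{Var}_p(H_{2N}-H_N)^p\ll N^{2\varepsilon-s\eta(p-1)}.$$
The exponent is negative. As $\operatorname{Var}_p$ is a seminorm that is lower semicontinuous under pointwise limits, summing over dyadic $N$ gives $\operatorname{Var}_p(G)<\infty$.

Finally, by (3), $\sum_{x\in\Omega}J(x)\ge e^{-\alpha\gamma}N\nu_N(\Omega)$ for every $N$. Since $\liminf_N\nu_N(\Omega)\ge\mu(\Omega)>0$, the jumps in $\Omega$ have infinite sum. ∎

## 5. Proof of Theorem 3

**Part (a).** We have $F=\mathcal I^k\mathcal I^\theta G$, where $\mathcal I^0$ is the identity. Write $u_+^{\theta-1}=u^{\theta-1}\mathbf 1_{u>0}$. For $h>0$,
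$$|\mathcal I^\theta G(x+h)-\mathcal I^\theta G(x)|\le\frac{\|G\|_\infty}{\Gamma(\theta)}\int_{\mathbb R}\big|(u+h)_+^{\theta-1}-u_+^{\theta-1}\big|\,du\le\frac{2\|G\|_\infty}{\Gamma(\theta+1)}h^\theta.$$
So $F^{(k)}=\mathcal I^\theta G$ is Hölder of order $\theta$. Since $G(1+)=J(1)=e^{-\alpha\gamma}$, we have
$$F^{(k)}(1+h)-F^{(k)}(1)\sim\frac{e^{-\alpha\gamma}h^\theta}{\Gamma(\theta+1)}\qquad(h\downarrow0).$$
Thus the order is optimal.

**Part (c).** Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define $\phi_0$ and $\phi$ by $\hat\phi_0=\chi$ and $\hat\phi(t)=\chi(t)-\chi(2t)$. Put $\phi_j=2^j\phi(2^j\cdot)$ for $j\ge1$, and $f_j=\phi_j*\mu$ for $j\ge0$. By definition, $\mu\in B^r_{p,q}$ means that $(2^{jr}\|f_j\|_p)_{j\ge0}\in\ell^q$.

Define a nonzero Schwartz function $\Psi$ by $\hat\Psi(t)=(it)^{-\alpha}\hat\phi(t)$. For $j\ge1$,
$$f_j(x)=2^{j(1-\alpha)}\int\Psi'(y)\,G(x-2^{-j}y)\,dy.\tag{18}$$
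Indeed, with $\mu_N,G_N$ in place of $\mu,G$, this follows from $\hat\rho_N=(it)^\alpha\hat\mu_N$ and integration by parts. Proposition 7 allows us to pass to the limit.

For $h>0$ and $1<p<\infty$,
$$\|G(\cdot+h)-G\|_p^p=\int_0^h\sum_{k\in\mathbb Z}|G(x+(k+1)h)-G(x+kh)|^p\,dx\le h\operatorname{Var}_p(G)^p.$$
Since $\int\Psi'=0$, (18) and Minkowski's inequality give
$$\|f_j\|_p\ll_p2^{-jr_p}\qquad(1<p\le\infty).\tag{19}$$
For $p=\infty$ this uses only that $G$ is bounded.

For $p=1$, note that $\mathbb Ee^S<\infty$ and that $\phi$ is Schwartz. Hence $\int_{|x|>2^j}|f_j|\ll2^{-j\alpha}$. On $[-2^j,2^j]$, apply Hölder's inequality and (19) with an exponent close to $1$. This gives, for every $\varepsilon>0$,
$$\|f_j\|_1\ll_\varepsilon2^{-j(\alpha-\varepsilon)}.\tag{20}$$

For the lower bounds, dominated convergence in (18) shows that
$$2^{j(\alpha-1)}f_j(x+2^{-j}v)\longrightarrow J(x)\Psi(v)$$
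for all $x,v$. Apply Fatou's lemma in disjoint neighbourhoods of finitely many jump points, and then exhaust the set of jumps. We obtain
$$\liminf_{j\to\infty}2^{jr_p}\|f_j\|_p\ge\|\Psi\|_p\,\|J\|_{\ell^p}\qquad(1\le p\le\infty).\tag{21}$$
The right side is positive, and it is infinite for $p=1$ by the end of Section 4. Part (c) follows from (19), (20) and (21).

**Part (b).** Here $1/q=1-\alpha$. Fix $1<p<q$. By (19),
$$\|f_j\|_\infty\ll2^{j/q},\qquad \|f_j\|_p\ll2^{j(1/q-1/p)}.$$
In particular $f=\sum_jf_j$ in $L^p$. For large $u$, choose $k$ with $2^{k/q}\asymp u$ and $\sum_{j\le k}\|f_j\|_\infty\le u/2$. Then
$$\operatorname{Leb}\{f>u\}\ll u^{-p}\Big\|\sum_{j>k}f_j\Big\|_p^p\ll u^{-p}2^{k(p/q-1)}\ll u^{-q}.$$
For bounded $u$, use $\operatorname{Leb}\{f>u\}\le1/u$.

For sharpness we use the small-ball argument of [PPPT]. The interval $\Omega$ contains some $x_A$. By (3) and (12), for large $N$,
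$$\mu([x_A,x_A+C_0N^{-s}])\ge\frac{w(A)}{2N}.$$
If $f\in L^q(\Omega)$, Hölder's inequality would make the left side $o(1/N)$. ∎

## 6. Pointwise regularity

Choose $m_0\ge1$ such that $a_{n-1}\le2a_n$ for all $n>m_0$. Put $R_0=\sum_{n>m_0}a_n\in(0,\infty]$ and
$$\mathcal U=\bigcup_{A\subset[2,m_0]}(x_A,x_A+R_0),\qquad c_s=\max(1,2^s-1).$$

**Lemma 10.** *Suppose $x\in\mathcal U$ is not of the form $x_A$. Then there are sets $A_0\subsetneq A_1\subsetneq\cdots$ such that $x_{A_k}\to x$ and*
$$0<x-x_{A_k}\ll_xc_s^{|A_k|}w(A_k).$$

*Proof.* Start with $A\subset[2,m_0]$ such that $0<x-x_A<R_0$. Add $m_0+1,m_0+2,\dots$ to the set for as long as the corresponding sum stays below $x$. This produces $A_0=A\cup\{m_0+1,\dots,m\}$ for some $m\ge m_0$, with $d_0:=x-x_{A_0}\in(0,a_{m+1})$.

Continue greedily. Define $n_k$ by $a_{n_k}\le d_{k-1}<a_{n_k-1}$, and put $A_k=A_{k-1}\cup\{n_k\}$ and $d_k=d_{k-1}-a_{n_k}$. Then
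$$0<d_k<a_{n_k-1}-a_{n_k}\le a_{n_k}.$$
So $m<n_1<n_2<\cdots$ and $d_k=x-x_{A_k}\to0$. Since $(1+u)^s-1\le c_su$ on $[0,1]$,
$$d_k<a_{n_k}\Big(\Big(1+\frac1{n_k-1}\Big)^s-1\Big)\le\frac{c_s\,d_{k-1}}{n_k-1}.$$
Iterating this inequality proves the lemma. ∎

The lemma shows that $\mathcal U$ lies in the support of $\mu$. Every $x_A$ lies in $\overline{\mathcal U}$, so the support equals $\overline{\mathcal U}$. It differs from $\mathcal U$ by finitely many points.

*End of the proof of Theorem 1.* For $s=1$ we have $c_s=1$ and $\mathcal U=(1,\infty)$. If $f$ were differentiable at an irrational $x>1$, its jumps would satisfy $J(y)=o(|y-x|)$ as $y\to x$. But Lemma 10 gives
$$J(x_{A_k})\ge e^{-\gamma}w(A_k)\gg_x|x-x_{A_k}|.$$
At rational $x\ge1$, the density is not even continuous. ∎

*Proof of Theorem 2(c).* We first show that, for $h>0$,
$$\dim_H\{h_G<h\}\le h.\tag{22}$$
If $h_G(x)<h$, there are arbitrarily small $r>0$ and points $y$ with $|y-x|=r$ and $|G(y)-G(x)|>r^h$. Apply the $5r$ covering lemma to the intervals $[x-r,x+r]$. It gives covers of $\{h_G<h\}$ by intervals of radii $5r_i$, as small as we wish, with $\sum_ir_i^{hp}\le\operatorname{Var}_p(G)^p$. Letting $p\downarrow1$ proves (22).

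Writing $\{h_G<h\}$ as a countable union of sets $\{h_G<h'\}$ with $h'<h$, we also get
$$\mathcal H^h\{h_G<h\}=0,\tag{23}$$
where $\mathcal H^h$ is Hausdorff measure.

Now enumerate the sets $A$, and put $R_A=(2c_s)^{|A|}w(A)$. For nonempty $A$ we have $w(A)\le1/(\max A-1)$ and $w(A)\le1/|A|!$. So along the enumeration $w(A)\to0$ and $R_A=w(A)^{1-o(1)}$.

For $0<h\le1$, let $E_h$ be the set of $x$ such that $|x-x_A|\le R_A^{1/h}$ for infinitely many $A$. We claim that $h_G\le h$ on $E_h$. At a jump point $h_G=0$. At any other $x\in E_h$, there are points $x_A\to x$ with
$$J(x_A)\gg w(A)\ge|x-x_A|^{h+o(1)}.$$
On the other hand, $h_G(x)>h'$ implies $J(y)=O(|y-x|^{h'})$. This proves the claim.

By Lemma 10, $E_1$ contains all but countably many points of $\mathcal U$. Together with (23), this gives $h_G=1$ almost everywhere on the support.

For $0<h<1$ we use the mass transference principle [BV, Theorem 2]. It says that if $r_i\to0$ and $\limsup_i[x_i-r_i,x_i+r_i]$ has full Lebesgue measure in $\mathbb R$, then $\limsup_i[x_i-r_i^{1/h},x_i+r_i^{1/h}]$ has infinite $\mathcal H^h$-measure in every open interval.

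Take an open interval $\Omega'\subset\Omega\cap\mathcal U$. Adjoin to the intervals $[x_A-R_A,x_A+R_A]$ a sequence of intervals centred outside $\Omega'$, with radii tending to $0$, that covers each point of $\mathbb R\setminus\Omega'$ infinitely often. This does not change the limsup sets inside $\Omega'$. The principle therefore gives $\mathcal H^h(E_h\cap\Omega')=\infty$.

By (23), the set $\{x\in\Omega:h_G(x)=h\}$ has infinite $\mathcal H^h$-measure. By (22), applied with exponents decreasing to $h$, its dimension is at most $h$. For $h=0$, the set contains jump points and has dimension $0$ by (22). ∎

## 7. Proof of Theorem 4

### 7.1. The upper bound for $\beta=1$

We use Vinogradov's estimate [MRSTT, Lemma 4.1] in the following form. There is an absolute $c>0$ with this property. Let $R\ge2$, $\Lambda\ge R^4$ and $D\ge1$ satisfy $(\log D)(\log\Lambda)^2<c(\log R)^3$. Let $\varphi$ be real and smooth on an interval $B\subset[R,2R]$, with
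$$D^{-r^3}\Lambda\le\frac{x^r|\varphi^{(r)}(x)|}{r!}\le D^{r^3}\Lambda\qquad(r\ge1,\ x\in B).$$
Then
$$\sum_{n\in B}e^{2\pi i\varphi(n)}\ll DR\exp\big(-c(\log R)^3/(\log\Lambda)^2\big).$$

For $\varphi(x)=-tx^{-s}/(2\pi)$ and $\Lambda=tR^{-s}$, we have
$$\frac{x^r|\varphi^{(r)}(x)|}{r!}=\frac\Lambda{2\pi}\Big(\frac Rx\Big)^s\prod_{i=1}^r\frac{s+i-1}i.$$
So the derivative condition holds with $D=2^{s+1}\pi\max(s,1/s)$.

Let $t$ be large and $M=\lceil\exp(C_1(\log t)^{2/3})\rceil$, where $C_1$ is large in terms of $s$. Split $(M,N]$ into blocks $(R,R']$ with $R=2^iM$ and $R'\le2R$.

If $\Lambda<R^4$, then $t\le R^{s+4}$, and Lemma 8 gives $|\hat\kappa_{R,R'}(t)|\ll R^{-\delta}$. Otherwise, (16) and Vinogradov's estimate give
$$|\hat\kappa_{R,R'}(t)|\ll R^{-1}+\exp\big(-c(i\log2)^3/(\log t)^2\big).$$
Summing over $i$ gives $\sup_N|\hat\kappa_{M,N}(t)|\ll(\log t)^{2/3}$. The upper bound now follows from (9).

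### 7.2. The lower bound for $\beta=1$

Let $N$ be large, and put
$$T=N^{s+1},\qquad P(t)=\prod_{n=2}^N\Big(1+\frac{e^{-ita_n}}{n-1}\Big).$$
Then $|\hat\mu_N(t)|=N^{-1}|P(t)\hat\tau(tN^{-s})|$. By (2), $|\hat\tau(v)|\gg\min(1,|v|^{-\alpha})$. So (10) gives
$$|P(t)|\ll\max(N,|t|^\alpha)\,|\hat\mu(t)|\qquad(|t|\le T).\tag{24}$$

Put $y=\lfloor\frac12s\eta\log N\rfloor$ and $q_n=1-n/y$ for $2\le n\le y$. In multi-index notation, define
$$\mathcal R(t)=\prod_{n=2}^y(1-q_ne^{-ita_n})^{-1}=\sum_{\mathbf k}q^{\mathbf k}e^{-it\,\mathbf k\cdot a}.$$
The series converges absolutely, and $|\mathcal R|^2\le(y^y/y!)^2\le e^{2y}\le N^{s\eta}$.

Let $\Phi(t)=\max(0,1-|t|/T)$, so that $\hat\Phi\ge0$. Then
$$Y:=\int|\mathcal R|^2\Phi=\sum_{\mathbf k,\mathbf l}q^{\mathbf k}q^{\mathbf l}\,\hat\Phi((\mathbf k-\mathbf l)\cdot a)\ge\hat\Phi(0)=T.$$
The same expansion shows that $\int e^{-it(x_A-1)}|\mathcal R|^2\Phi\ge0$ for every $A$. If $A\subset[2,y]$, keep only the terms with $\mathbf l\ge\mathbf 1_A$. This shows that the integral is at least $Y\prod_{n\in A}q_n$. Hence
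$$\int P|\mathcal R|^2\Phi\ge Y\prod_{n=2}^y\Big(1+\frac{q_n}{n-1}\Big)=Yy\Big(1-\frac1y\Big)^{y-1}\ge\frac{Yy}e.$$

By (11) and (24), the range $|t|\le N^s$ contributes
$$\ll N\cdot N^{s(1-\eta)}\cdot N^{s\eta}=T\le Y$$
to the integral on the left. Applying (24) on the remaining range, we conclude that
$$\max_{N^s\le t\le T}t^\alpha|\hat\mu(t)|\gg y\gg\log T.$$
This completes part (a).

### 7.3. The case $\beta<1$

Put $p_n=n^{-\beta}$ and $v_n=1-\cos(tn^{-s})$. Then
$$|\hat\mu(t)|=\prod_n\big(1-2p_n(1-p_n)v_n\big)^{1/2}.$$
A factor with $p_n=\frac12$, if there is one, equals $Z(t)$. All other factors are bounded away from $0$, uniformly in $n$ and $t$. Their logarithms are $-(1+O(p_n))p_nv_n$.

Let $g(u)=u^{-\beta}(1-\cos u^{-s})$ and $L=t^{1/s}$. The function $g$ is continuous on $(0,\infty)$ and is dominated by the decreasing integrable function $2\min(u^{-\beta},u^{-\beta-2s})$. Its Riemann sums therefore converge, and
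$$t^{-b}\sum_np_nv_n=\frac1L\sum_ng(n/L)\longrightarrow\frac1s\int_0^\infty\frac{1-\cos y}{y^{1+b}}\,dy=\frac{\Gamma(1-b)\cos(\pi b/2)}{1-\beta}.$$
Since $p_n\to0$ and $v_n\le2$, it follows that $\sum_np_n^2v_n=o(t^b)$. Omitting one index changes these sums by $O(1)$. This proves part (b). ∎
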